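\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\qgr}{qgr}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
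\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\quadric}{\PP^1\times\PP^1}

\begin{document}

\title[Noncommutative quadrics and pairs of conics]
{Noncommutative quadrics, pairs of conics and Hilbert squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belmans and Raedschelders embedded the derived category of a generic
noncommutative quadric into that of a deformation of the Hilbert square of
$\quadric$. We give a short proof of their theorem, which applies to every
noncommutative quadric. Each of two composition laws in the derived category
parametrises a conic in the Grassmannian of lines in $\PP^3$, and can be read off
from the tautological sequence along this conic.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about realising noncommutative quadrics inside the derived categories
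of commutative fourfolds, namely deformations of the Hilbert scheme of two points on
$\quadric$. The problem has a commutative and a noncommutative source.

On the commutative side, let $S$ be a smooth projective surface with
$\rH^1(S,\cO_S)=\rH^2(S,\cO_S)=0$. Its Hilbert schemes of points are smooth by
Fogarty \cite{Fog}, and Krug and Sosna \cite{KS} proved that the universal ideal
sheaf embeds $\Db(S)$ into $\Db(\Hilb^nS)$ for $n\geq2$.

On the noncommutative side, the rigid surfaces $\PP^2$ and $\quadric$ acquire moduli
once one deforms their categories of coherent sheaves. For $\quadric$ these
deformations were described by Van den Bergh \cite{VdB} as the categories $\qgr A$
of cubic Artin--Schelter regular $\ZZ$-algebras. Their derived categories have full
exceptional collections, so by Orlov \cite{Or16} they embed into the derived category
of some tower of projective bundles.

One would like the target to be a deformation of a Hilbert scheme instead. Orlov
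achieved this for noncommutative planes \cite{Or15}, and Belmans and Raedschelders
for generic noncommutative quadrics \cite[Theorems 1.1 and 3.15]{BR}. We give a
simpler proof of the latter result, which also removes the genericity hypothesis. The
precise statement is Theorem~\ref{thm:main}. In short, it says the following.

\begin{theorem}
For every noncommutative quadric $\qgr A$ there are a smooth projective deformation
$H$ of $\Hilb^2(\quadric)$ and an admissible embedding
\[
  \Db(\qgr A)\hookrightarrow\Db(H).
\]
\end{theorem}

We keep the construction of \cite{BR}. Thus $H$ is the blow-up of the Grassmannian of
lines in $\PP^3$ along two conics, and up to a duality of the Grassmannian we use the
same four vector bundles, which are attributed there to Van den Bergh. The difficulty
is to determine their endomorphism algebra. In \cite{BR} it is first computed for an
auxiliary, non-exceptional collection of sheaves on the Grassmannian, by a
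factorisation lemma whose proof fills an appendix. It is then carried to $H$ by
pulling back and dividing out torsion.

Our observation is that one exact sequence on $\PP^1$ does all of this. If a conic
$L$ is parametrised by a bilinear map $\mu\colon U\otimes T\to V$, then the
tautological sequence along $L$ yields
\[
  0\to T\xrightarrow{\ \mu\ }U^\vee\otimes V\to\rH^0(L,\cQ|_L(1))\to0.
\]
The right-hand map is exactly the one that computes the relevant Ext groups on $H$.
Its surjectivity shows that the collection is strong, and its kernel shows that the
composition law is $\mu$. The remaining vanishing statements come from the fibres of
the blow-up, so we do not need to compute the normal bundles of the conics or the
canonical bundle of $H$. Moreover $\mu$ is never inverted, which is why all
noncommutative quadrics are covered.

Section~\ref{sec:geometry} contains the geometry. In Section~\ref{sec:squares} we
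realise a pair of bilinear maps by vector bundles, and in Section~\ref{sec:quadrics}
we apply this to noncommutative quadrics. Section~\ref{sec:remarks} compares the
outcome with the statement in \cite{BR}. No result of \cite{BR} is used in the proofs.

We do not compare $H$ with the Hilbert schemes of noncommutative surfaces of
\cite{Rai}. For the infinitesimal side of the subject see \cite{BFR}.

\section{Conics in the Grassmannian and the Hilbert square}
\label{sec:geometry}

We work over an algebraically closed field $k$ of characteristic $0$. We write
$\PP(U)$ for the space of lines in $U$, so that $\rH^0(\PP(U),\cO(1))=U^\vee$. A
formula $\Ext^\bullet(X,Y)=N$, with $N$ a vector space, means that $\Hom(X,Y)=N$ and
that all other Ext groups vanish.

\subsection{Grassmannians}

Let $V$ have dimension $4$. Let $\GG$ be the Grassmannian of $2$-dimensional
subspaces of $V$, with tautological sequence
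\begin{equation}
  \label{eq:tautological}
  0\to\cR\to V\otimes\cO_\GG\to\cQ\to0.
\end{equation}

Let $U$ and $T$ have dimension $2$. A linear map $\mu\colon U\otimes T\to V$ is
\emph{nonsingular} if $\mu(u\otimes t)\neq0$ for all nonzero $u$ and $t$. It need not
be injective. For such a map the induced morphism
$T\otimes\cO(-1)\to V\otimes\cO$ on $\PP(U)$ is injective on every fibre. It is
therefore the pullback of $\cR\to V\otimes\cO_\GG$ along a morphism
\[
  \gamma_\mu\colon\PP(U)\to\GG,\qquad[u]\mapsto\mu(u\otimes T).
\]

\begin{lemma}
\label{lem:conic}
Let $\mu$ be nonsingular. Then $\gamma_\mu$ is a closed immersion. Identify its image
$L$ with $\PP(U)$, and put $\cQ|_L(1)=\cQ|_L\otimes\cO_{\PP(U)}(1)$. This bundle has
no higher cohomology, and there is an exact sequence
\begin{equation}
  \label{eq:key}
  0\to T\to U^\vee\otimes V\to\rH^0(L,\cQ|_L(1))\to0.
\end{equation}
The first map is $t\mapsto\mu(-\otimes t)$, and the second is multiplication of
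sections.
\end{lemma}

\begin{proof}
Every line in $\PP(U\otimes T)$ meets the quadric of pure tensors, so
$\dim\ker\mu\leq1$. Hence $\mu(u'\otimes T)\not\subset\mu(u\otimes T)$ for every
basis $u,u'$ of $U$. This shows that $\gamma_\mu$ is injective. It also shows that
its differential is injective, because the derivative at $[u]$ in the direction $u'$
is the map $\mu(u\otimes t)\mapsto\mu(u'\otimes t)\bmod\mu(u\otimes T)$.

Restricting \eqref{eq:tautological} to $L$ and twisting gives
\[
  0\to T\otimes\cO_L\xrightarrow{\ \mu\ }V\otimes\cO_L(1)\to\cQ|_L(1)\to0.
\]
Now take cohomology.
\end{proof}

The curve $L$ has Pl\"ucker degree $2$, and we call it the \emph{conic of $\mu$}.
Throughout, $\cO_L(1)$ means $\cO_{\PP(U)}(1)$.

\subsection{The Hilbert square}

The following description is in \cite[Theorem~1.1]{Pon}. We include a standard
argument for completeness.

\begin{proposition}
\label{prop:hilb}
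Let $Q\subset\PP(V)$ be a smooth quadric, and let $L_0,L_1\subset\GG$ be its two
rulings. Then $\Hilb^2Q\cong\Bl_{L_0\sqcup L_1}\GG$.
\end{proposition}

\begin{proof}
A subscheme of length $2$ of $\PP(V)$ spans a line, on which it is cut out by a
quadratic form $g$, unique up to a scalar. This also holds in families, so
$\Hilb^2\PP(V)$ is the $\PP^2$-bundle $\PP(\Sym^2\cR^\vee)$ over $\GG$. The equation
of $Q$ defines a section $s$ of $\Sym^2\cR^\vee$, and $\Hilb^2Q$ is the closed
subscheme on which $s$ is a multiple of $g$. In a local trivialisation its equations
are $s_ag_b=s_bg_a$ for $1\leq a<b\leq3$.

The zero scheme of $s$ is the scheme of lines on $Q$. A line on $Q$ has trivial
normal bundle, so this scheme is the reduced curve $L_0\sqcup L_1$. It has
codimension $3$, so $s_1,s_2,s_3$ is a regular sequence along it. The equations above
are then those of the blow-up.
\end{proof}

\subsection{Exceptional collections and blow-ups}

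We use three classical facts about exceptional collections.
\begin{enumerate}
\item[(E1)] The pair $(\cQ^\vee,\cO_\GG)$ is exceptional, and
$\Ext^\bullet(\cQ^\vee,\cO_\GG)=V$ via \eqref{eq:tautological} \cite{Kap}.

\item[(E2)] Let $X,Y$ be consecutive terms of an exceptional collection, with
$\Ext^\bullet(X,Y)=N$ finite-dimensional. The mutations $\mathrm{L}_XY$ and
$\mathrm{R}_YX$ are defined by the evaluation and coevaluation triangles
\[
  \mathrm{L}_XY\to N\otimes X\to Y,\qquad X\to N^\vee\otimes Y\to\mathrm{R}_YX.
\]
Replacing $(X,Y)$ by $(\mathrm{L}_XY,X)$ or by $(Y,\mathrm{R}_YX)$ gives an
exceptional collection which generates the same subcategory \cite{Bon}.

\item[(E3)] In a triangulated category with a dg enhancement, such as the derived
categories below, a strong exceptional collection $(X_i)$ generates a subcategory
equivalent to $\Db(\operatorname{mod}\End(\bigoplus_iX_i))$. The $X_i$ correspond to
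the indecomposable projectives. In the derived category of a smooth projective
variety this subcategory is admissible. See \cite{Bon} and \cite[\S1.2]{Or15}.
\end{enumerate}

Let $L_0,L_1\subset\GG$ be disjoint conics of nonsingular maps, and let
$p\colon\HH\to\GG$ be the blow-up of $L_0\sqcup L_1$. Its exceptional divisors are
$\PP^2$-bundles $q_i\colon E_i\to L_i$. We regard
\[
  \cF_i=q_i^*\cO_{L_i}(1)
\]
as a sheaf on $\HH$. The next lemma is a small part of Orlov's blow-up formula
\cite{Or92}, and we prove it directly.

\begin{lemma}
\label{lem:blowup}
The collection $(p^*\cQ^\vee,\cO_\HH,\cF_0,\cF_1)$ is exceptional, and
$\Ext^\bullet(p^*\cQ^\vee,\cO_\HH)=V$. For a vector bundle $\cB$ on $\GG$, pullback
along $q_i$ gives
\begin{equation}
  \label{eq:adjunction}
  \Ext^n(p^*\cB,\cF_i)\cong\rH^n(L_i,\cB^\vee|_{L_i}(1))\quad\text{for all }n.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathbf{R}p_*\cO_\HH=\cO_\GG$ and $\mathbf{R}q_{i*}\cO_{E_i}=\cO_{L_i}$. By
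the projection formula, (E1) remains true after applying $p^*$, and
\eqref{eq:adjunction} holds.

The line bundle $\cN_i=\cO_{E_i}(E_i)$ restricts to $\cO_{\PP^2}(-1)$ on the fibres
of $q_i$. So its tensor product with any bundle pulled back from $L_i$ has no
cohomology. Since $\cF_i$ is a line bundle on a Cartier divisor, the only nonzero
local Ext sheaves from $\cF_i$ to $p^*\cB$ and to $\cF_i$ are
\begin{gather*}
  \mathcal{E}xt^1(\cF_i,p^*\cB)=\cN_i\otimes q_i^*(\cB|_{L_i}(-1)),\\
  \mathcal{H}om(\cF_i,\cF_i)=\cO_{E_i},\qquad\mathcal{E}xt^1(\cF_i,\cF_i)=\cN_i.
\end{gather*}
Hence $\Ext^\bullet(\cF_i,p^*\cB)=0$ and $\Ext^\bullet(\cF_i,\cF_i)=k$. Finally
$\cF_0$ and $\cF_1$ are orthogonal, as $E_0\cap E_1=\emptyset$.
\end{proof}

\section{Embedding noncommutative quadrics}

\subsection{Squares and vector bundles on the blow-up}
\label{sec:squares}

The model for the following definition is the collection
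$(\cO(-1,-1),\cO(0,-1),\cO(-1,0),\cO)$ on $\quadric$. It is a variant of the
geometric squares of \cite{BR} in which the maps need not be invertible.

\begin{definition}
A \emph{square} $\square$ is a pair of linear maps
$\mu_i\colon U_i\otimes T_i\to V$, $i=0,1$, where $\dim U_i=\dim T_i=2$ and
$\dim V=4$. It is \emph{separated} if both maps are nonsingular and their conics
$L_0,L_1$ are disjoint. In that case we put $\HH_\square=\Bl_{L_0\sqcup L_1}\GG$.

An exceptional collection $(X,Y_0,Y_1,Z)$ has \emph{type $\square$} if
$\Ext^\bullet(Y_0,Y_1)=0$ and there are identifications
\[
  \Ext^\bullet(Y_i,Z)=U_i,\qquad\Ext^\bullet(X,Y_i)=T_i,\qquad\Ext^\bullet(X,Z)=V
\]
under which composition through $Y_i$ is $\mu_i$.
\end{definition}

A collection of type $\square$ is strong. Its endomorphism algebra is determined by
$\square$, because the $\mu_i$ are its only compositions not involving identities.

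\begin{theorem}
\label{thm:bundles}
Let $\square$ be a separated square and $\HH=\HH_\square$. Define $\cC_i$ by the
evaluation sequence
\begin{equation}
  \label{eq:C}
  0\to\cC_i\to U_i^\vee\otimes\cO_\HH\to\cF_i\to0.
\end{equation}
Then $(p^*\cQ^\vee,\cC_0,\cC_1,\cO_\HH)$ is an exceptional collection of type
$\square$, consisting of vector bundles of ranks $2,2,2,1$.
\end{theorem}

\begin{proof}
By \eqref{eq:adjunction} we have $\Ext^\bullet(\cO_\HH,\cF_i)=U_i^\vee$. Evaluation
is surjective because $\cO_{L_i}(1)$ is globally generated. As $\cF_i$ is a line
bundle on a Cartier divisor, it has local projective dimension $1$, so $\cC_i$ is
locally free of rank $2$.

By construction $\cC_i=\mathrm{L}_{\cO_\HH}\cF_i$. The collection is therefore
exceptional, by Lemma~\ref{lem:blowup} and two applications of (E2). The same holds
with the indices $0$ and $1$ exchanged, so $\Ext^\bullet(\cC_0,\cC_1)=0$.

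Apply $\Ext^\bullet(-,\cO_\HH)$ to \eqref{eq:C}. Since
$\Ext^\bullet(\cF_i,\cO_\HH)=0$, we obtain $\Ext^\bullet(\cC_i,\cO_\HH)=U_i$. Here
$u\in U_i$ acts on $\cC_i\subset U_i^\vee\otimes\cO_\HH$ by contraction.

Apply $\Ext^\bullet(p^*\cQ^\vee,-)$ to \eqref{eq:C}. By Lemmas \ref{lem:blowup}
and~\ref{lem:conic}, the middle and right-hand terms contribute only in degree $0$,
where the map between them is the multiplication of sections
\[
  U_i^\vee\otimes V\to\rH^0(L_i,\cQ|_{L_i}(1)).
\]
By \eqref{eq:key} it is surjective with kernel $T_i$. So
$\Ext^\bullet(p^*\cQ^\vee,\cC_i)=T_i$, and $t\in T_i$ is the morphism given by the
element $\mu_i(-\otimes t)$ of $U_i^\vee\otimes V$. Contracting with $u$ gives
$u\circ t=\mu_i(u\otimes t)$.
\end{proof}

\subsection{Noncommutative quadrics}
\label{sec:quadrics}

We first recall the setting from \cite{VdB}. A \emph{noncommutative quadric} is given
by a three-dimensional cubic Artin--Schelter regular $\ZZ$-algebra
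$A=\bigoplus_{i\leq j}A_{ij}$. This is an Artin--Schelter regular $\ZZ$-algebra whose
simple modules $S_i$ have minimal resolutions
\[
  0\to e_{i+4}A\to(e_{i+3}A)^{\oplus2}\to(e_{i+1}A)^{\oplus2}\to e_iA\to S_i\to0.
\]
The category $\qgr A$ is the quotient of the noetherian right modules by the torsion
ones. We write $P_i$ for the image of $e_iA$ in $\qgr A$, and $V_i=A_{i,i+1}$. Only
the following basic facts are needed. Brackets denote contraction.
\begin{enumerate}
\item[(Q1)] The $V_i$ have dimension $2$, and multiplication identifies
\[
  A_{02}=V_0\otimes V_1,\qquad A_{13}=V_1\otimes V_2,\qquad
  A_{03}=(V_0\otimes V_1\otimes V_2)/R
\]
for a $2$-dimensional space of relations $R$. The algebra determines, up to a scalar,
a tensor $w\in V_0\otimes V_1\otimes V_2\otimes V_3$, and
$\phi\mapsto\langle\phi,w\rangle$ is an isomorphism $V_3^\vee\to R$
\cite[\S4]{VdB}.

\item[(Q2)] The tensor $w$ is \emph{geometric}, meaning that
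$\langle\phi_j\otimes\phi_{j+1},w\rangle\neq0$ for all $j\in\ZZ/4\ZZ$ and all nonzero
$\phi_j\in V_j^\vee$, $\phi_{j+1}\in V_{j+1}^\vee$. Every geometric tensor comes from
an algebra $A_w$, unique up to isomorphism \cite[Theorem~4.31]{VdB}.

\item[(Q3)] The collection $(P_3,P_2,P_1,P_0)$ is full, strong and exceptional in
$\Db(\qgr A)$. One has $\Hom(P_j,P_i)=A_{ij}$, and composition is multiplication in
$A$. See e.g.\ \cite[Proposition~19]{Bel}.
\end{enumerate}

To a geometric tensor $w$ we attach the square $\square_w$ with $V=V_0\otimes V_1$ and
\begin{align*}
  \mu_0&\colon V_0\otimes V_1\to V, & \mu_0&=\mathrm{id},\\
  \mu_1&\colon V_3^\vee\otimes V_2^\vee\to V, &
  \mu_1(\phi_3\otimes\phi_2)&=\langle\phi_2\otimes\phi_3,w\rangle.
\end{align*}
In particular $U_0=V_0$ and $U_1=V_3^\vee$.

\begin{lemma}
\label{lem:separated}
The square $\square_w$ is separated for every geometric tensor $w$.
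\end{lemma}

\begin{proof}
The map $\mu_0$ is nonsingular, and so is $\mu_1$, by (Q2) with $j=2$. Suppose that
$\mu_1(\phi_3\otimes V_2^\vee)=u\otimes V_1$ for some nonzero $\phi_3$ and $u$.
Choose $0\neq\phi_0\in V_0^\vee$ with $\phi_0(u)=0$. Then
$\langle\phi_0\otimes\phi_2\otimes\phi_3,w\rangle=0$ for all $\phi_2$. So
$\langle\phi_3\otimes\phi_0,w\rangle=0$, contradicting (Q2) with $j=3$.
\end{proof}

The next mutation is the one used in \cite[Proposition~3.12]{BR}.

\begin{proposition}
\label{prop:mutation}
Let $M=\mathrm{R}_{P_2}P_3$. Then $(P_2,P_1,M,P_0)$ is a full exceptional collection
of type $\square_w$ in $\Db(\qgr A_w)$.
\end{proposition}

\begin{proof}
By (Q3) and (E2), the collection $(P_2,M,P_1,P_0)$ is full and exceptional. The
triangle $P_3\to V_2^\vee\otimes P_2\to M$ gives $\Ext^\bullet(P_2,M)=V_2^\vee$. For
$i=0,1$ it shows that $\Ext^\bullet(M,P_i)$ is the cohomology of the multiplication
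map
\[
  A_{i2}\otimes V_2\to A_{i3},
\]
placed in degrees $0$ and $1$. We now use (Q1). For $i=1$ the map is bijective, so $M$
and $P_1$ are orthogonal and can be exchanged. For $i=0$ it is surjective with kernel
$R$, so $\Ext^\bullet(M,P_0)=R\cong V_3^\vee$.

The composite of $\phi_2\colon P_2\to M$ with $r\in R\subset A_{02}\otimes V_2$ is
$\langle\phi_2,r\rangle$. For $r=\langle\phi_3,w\rangle$ this equals
$\mu_1(\phi_3\otimes\phi_2)$. Composition through $P_1$ is $\mu_0$ by (Q1) and (Q3).
\end{proof}

\begin{example}[The commutative quadric]
\label{ex:commutative}
In suitable bases $x_i,y_i$ of the $V_i$, the tensor of $\quadric$ is
\[
  w=(x_0y_2-y_0x_2)(x_1y_3-y_1x_3),
\]
see \cite[\S4]{VdB}. Its two factors define isomorphisms
$\alpha\colon V_2^\vee\to V_0$ and $\beta\colon V_3^\vee\to V_1$, and
$\mu_1(\phi_3\otimes\phi_2)=\alpha(\phi_2)\otimes\beta(\phi_3)$. So $L_0$ consists of
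the subspaces $u\otimes V_1$, and $L_1$ of the subspaces $V_0\otimes v$. These are
the two rulings of the Segre quadric in $\PP(V)$. By Proposition~\ref{prop:hilb} we
get $\HH_{\square_w}\cong\Hilb^2(\quadric)$.
\end{example}

Fix $2$-dimensional spaces $V_0,\dots,V_3$, and let $\cU\subset\PP^{15}$ be the set
of geometric tensors up to scalars. It is open, because the failure of each of the
four conditions in (Q2) is the projection of a closed subset of
$\PP^{15}\times\quadric$. In particular $\cU$ is irreducible. For $w\in\cU$ put
$\HH_w=\HH_{\square_w}$. We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
The fourfolds $\HH_w$ are the fibres of a smooth projective morphism
$\mathcal{H}\to\cU$. The fibre over the commutative quadric is $\Hilb^2(\quadric)$.
For every $w\in\cU$ there is an admissible embedding
\[
  \Db(\qgr A_w)\hookrightarrow\Db(\HH_w)
\]
which sends the full strong exceptional collection $(P_2,P_1,M,P_0)$ to vector
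bundles of ranks $2,2,2,1$.
\end{theorem}

\begin{proof}
The maps $\gamma_{\mu_0}$ and $\gamma_{\mu_1}$ depend algebraically on $w$ and do not
change when $w$ is rescaled. They define a proper $\cU$-morphism
\[
  \cU\times\bigl(\PP(V_0)\sqcup\PP(V_3^\vee)\bigr)\to\cU\times\GG.
\]
By Lemmas \ref{lem:conic} and~\ref{lem:separated} it is a closed immersion on every
fibre, hence a closed immersion. Let $\mathcal{H}$ be the blow-up of its image. The
centre and the ambient space are smooth and projective over $\cU$. So $\mathcal{H}$
is smooth and projective over $\cU$, and its fibres are the blow-ups $\HH_w$.
Example~\ref{ex:commutative} identifies the fibre over the commutative quadric.

By Proposition~\ref{prop:mutation} and Theorem~\ref{thm:bundles}, the collections
\[
  (P_2,P_1,M,P_0)\qquad\text{and}\qquad(p^*\cQ^\vee,\cC_0,\cC_1,\cO_{\HH_w})
\]
both have type $\square_w$. They are therefore strong, with the same endomorphism
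algebra. The first one is full, so (E3) gives the embedding.
\end{proof}

\begin{example}[A non-generic quadric]
\label{ex:special}
Consider the cubic algebra with relations $y^2x+xy^2+x^3$ and $x^2y+yx^2+y^3$. Its
tensor is
\[
  w=(x_0x_1+y_0y_1)(x_2x_3+y_2y_3)+x_0y_1y_2x_3+y_0x_1x_2y_3.
\]
The kernel of $\mu_1$ is spanned by
$x_3^\vee\otimes x_2^\vee-y_3^\vee\otimes y_2^\vee$, which is not a pure tensor. Since
$w$ is invariant under cyclic permutation of the indices, it is geometric. Thus
Theorem~\ref{thm:main} applies although $\mu_1$ has rank $3$. The lines parametrised
by $L_1$ now lie in a plane, instead of ruling a smooth quadric.
\end{example}

\section{Further remarks}
\label{sec:remarks}

Theorem 3.15 of \cite{BR} is stated over an open subset of the locus
$\cU'\subset\cU$ where $\mu_1$ is invertible, the further restriction serving to keep
the conics disjoint. The locus $\cU'$ contains the commutative quadric, so that
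theorem follows by restricting Theorem~\ref{thm:main}. Lemma~\ref{lem:separated}
shows that the further restriction is unnecessary, and Example~\ref{ex:special} shows
that $\cU'\neq\cU$.

Two conventions matter in this comparison. First, the collection in \cite{BR} begins
with $p^*\cR$ where ours begins with $p^*\cQ^\vee$. The bundles $\cR$ and $\cQ^\vee$
are exchanged by the isomorphism $\Gr(2,V)\cong\Gr(2,V^\vee)$. With our choice the
composition law is the very map that parametrises the conic, so no inverse appears.

Second, the conic $L_1$ must be parametrised by $\PP(V_3^\vee)$, although $V_2^\vee$
is listed first in \cite[Proposition~3.13]{BR}. This is the order which produces the
two rulings in \cite[Example~3.16]{BR}. With the opposite order the two conics of the
commutative quadric would be equal. The coincidence of conics reported in
\cite[Example~3.17]{BR} comes from that opposite order. The tensor there is
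$(x_0x_2+y_0y_2)(x_1x_3+y_1y_3)$, which is the tensor of
Example~\ref{ex:commutative} in other bases.

\begin{thebibliography}{99}

\bibitem{Bel}
P.~Belmans, \emph{Hochschild cohomology of noncommutative planes and quadrics},
J. Noncommut. Geom. \textbf{13} (2019). Numbering as in arXiv:1705.06098.

\bibitem{BFR}
P.~Belmans, L.~Fu, and T.~Raedschelders, \emph{Hilbert squares: derived categories
and deformations}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No.~37.

\bibitem{BR}
P.~Belmans and T.~Raedschelders, \emph{Derived categories of noncommutative quadrics
and Hilbert squares}, Int. Math. Res. Not. IMRN (2020), no.~19, 6042--6069.
Numbering as in arXiv:1605.02795.

\bibitem{Bon}
A.~I. Bondal, \emph{Representations of associative algebras and coherent sheaves},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), no.~1, 25--44.

\bibitem{Fog}
J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math.
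\textbf{90} (1968), 511--521.

\bibitem{Kap}
M.~M. Kapranov, \emph{On the derived categories of coherent sheaves on some
homogeneous spaces}, Invent. Math. \textbf{92} (1988), no.~3, 479--508.

\bibitem{KS}
A.~Krug and P.~Sosna, \emph{On the derived category of the Hilbert scheme of points
on an Enriques surface}, Selecta Math. (N.S.) \textbf{21} (2015), no.~4, 1339--1360.

\bibitem{Or92}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories
of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), no.~4,
852--862.

\bibitem{Or15}
D.~Orlov, \emph{Geometric realizations of quiver algebras}, Proc. Steklov Inst. Math.
\textbf{290} (2015), no.~1, 70--83.

\bibitem{Or16}
D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG
categories}, Adv. Math. \textbf{302} (2016), 59--105.

\bibitem{Pon}
D.~Pontoni, \emph{Quantum cohomology of $\Hilb^2(\quadric)$ and enumerative
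applications}, Trans. Amer. Math. Soc. \textbf{359} (2007), no.~11, 5419--5448.

\bibitem{Rai}
E.~M. Rains, \emph{The birational geometry of noncommutative surfaces}, 2019,
arXiv:1907.11301.

\bibitem{VdB}
M.~Van den Bergh, \emph{Noncommutative quadrics}, Int. Math. Res. Not. IMRN (2011),
no.~17, 3983--4026.

\end{thebibliography}

\end{document}
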